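\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.5cm,height=23cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\val}{\operatorname{val}}

\title[A Boundary Formula for Severi Degrees]{A Boundary Formula for \\ Severi Degrees of Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

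\begin{abstract}
Ardila and Block proved that the number of $\delta$-nodal curves with a given Newton polygon is a polynomial in the lengths and slopes of its edges, when the polygon is $h$-transverse and these data are large and spread out.

We give an explicit product formula for these numbers which allows arbitrary slopes and arbitrarily short edges. It is enough that every half-turn of the boundary have lattice length at least $5\delta+2$. The formula corrects the G\"ottsche--Yau--Zaslow formula by one factor for each vertex and one for each short boundary arc, and we compute all of these factors as sums over forests with rational edge weights. We deduce that the Severi degrees of any toric surface are piecewise polynomial on its whole ample cone. When the edges are long, one polynomial in finitely many variables serves for all toric surfaces.

The proof combines an exact summation of Mikhalkin's lattice paths with a cluster expansion for the degree of the Severi variety.
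\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

\subsection{Severi degrees of smooth toric surfaces.}
Our polygons are convex, two-dimensional lattice polygons, and lengths are lattice lengths. Let $\Delta$ be a polygon and $A=\Delta\cap\ZZ^2$. The \emph{Severi degree} $N^{\Delta,\delta}$ counts the curves in $(\CC^*)^2$ with Newton polygon $\Delta$ which have $\delta$ nodes, have no other singularities, and contain $|A|-1-\delta$ general points. We write $L$ and $K$ for the polarization and the canonical class of the toric surface of $\Delta$, so that the perimeter of $\Delta$ is $\ell(\Delta)=-LK$. Put
\[
\N(\Delta)=\sum_{k\ge0}N^{\Delta,k}t^k,\qquad t=\sum_{n,w\ge1}nw^2q^{nw},\qquad P=\prod_{n\ge1}\frac1{1-q^n}.
\]
From now on $\delta\ge1$ is fixed, and $\equiv$ \textbf{denotes congruence modulo $t^{\delta+1}$}, or equivalently modulo $q^{\delta+1}$.

The G\"ottsche--Yau--Zaslow formula \cite{Go}, proved by Tzeng \cite{Tz}, involves two universal series $B_1=1-q-5q^2+\cdots$ and $B_2=1+5q+2q^2+\cdots$. For any polygon let
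\[
G(\Delta)=(t/q)^{|A|}\,B_2^{-\ell(\Delta)}\,(B_1P)^{12}\,(dt/dq)^{-1/2}.
\]
On a smooth toric surface, $L$ is $k$-very ample when all edges have length at least $k$ \cite{DR}. So for a smooth polygon with $n$ vertices, whose edges are long enough in terms of $\delta$, the formula reads
\begin{equation}\label{eq:GYZ}
\N(\Delta)\equiv G(\Delta)\,B_1^{-n}.
\end{equation}

\subsection{Severi degrees of arbitrary toric surfaces.}
Ardila and Block \cite[Theorems 1.2 and 1.3]{AB} treated a family of singular surfaces. Their polygons are \emph{$h$-transverse}: each non-horizontal edge has a direction $(c,1)$ with $c\in\ZZ$. They showed that $N^{\Delta,\delta}$ is a polynomial in the edge lengths and in the numbers $c$, provided all edges have length at least $\delta$ and several further inequalities hold. We drop $h$-transversality, we allow edges of any length, and we compute the answer.

\begin{notation}
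The lattice points of $\partial\Delta$ divide it into primitive segments, which we call \emph{steps}. The \emph{boundary width} $b(\Delta)$ is the largest integer $b$ such that any $b+1$ consecutive steps turn through a total angle less than $\pi$.
\end{notation}

The boundary width is at least the length of the shortest edge, and it can be much larger. A centrally symmetric $2n$-gon whose edges all have length one has $b=n-1$.

In Section \ref{sec:special} we write down a power series $F(v)$ for each vertex $v$, and a power series $H(\gamma)$ for each boundary arc $\gamma$ which, together with its two adjacent steps, turns by less than $\pi$. The first depends only on the corner at $v$, and the second only on $\gamma$ and those two steps. Both are invariant under affine automorphisms of $\ZZ^2$, and both are given by $B_1$, $B_2$, $P$ and weighted counts of forests.

\begin{theorem}[The boundary formula]\label{thm:main}
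Assume that one of the following holds:
\begin{itemize}
\item[(a)] $b(\Delta)\ge5\delta$;
\item[(b)] $b(\Delta)\ge\delta$, and $\Delta$ has two parallel edges of length at least $\delta$;
\item[(c)] for every edge, $\Delta$ contains a segment of length $\delta$ parallel to it.
\end{itemize}
Then
\begin{equation}\label{eq:main}
\N(\Delta)\equiv G(\Delta)\,\prod_vF(v)\,\prod_\gamma H(\gamma),
\end{equation}
where $v$ runs over the vertices, and $\gamma$ over the boundary arcs of length less than $\delta$ which join two distinct vertices.
\end{theorem}

If all edges have length at least $\delta$, then (c) holds and the last product is empty. In general, the right side of \eqref{eq:main} is defined exactly when $b(\Delta)\ge\delta$. We expect that this inequality alone suffices. Part (a) falls short of that statement by a factor of five.

The two theorems of Ardila and Block extend as follows.

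\begin{theorem}[Polynomiality on the whole ample cone]\label{thm:fixed}
Fix $\delta$ and any complete fan in the plane. There is a constant $C$ such that, for every polygon with this normal fan, $N^{\Delta,\delta}$ is given by a polynomial in the edge lengths $d_e$, and this polynomial depends only on the numbers $\min(d_e,C)$. A single polynomial serves for all polygons with every $d_e\ge\delta$.
\end{theorem}

To vary the surface, let $h_0,\dots,h_{m+1}$ be the Hilbert basis of the tangent cone of $\Delta$ at a vertex, in counterclockwise order. Then $h_{i-1}+h_{i+1}=a_ih_i$ with integers $a_i\ge2$. We call the continued fraction $(a_1,\dots,a_m)$ the \emph{word} of the vertex; it is empty for a smooth vertex. Let $n$ be the number of vertices, and let $\Sigma$ be the sum of all letters of all their words. After replacing each letter $a$ by $\min(a,\delta+2)$, let $n_w$ be the total number of occurrences of $w$ as a block of consecutive letters in these words.

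\begin{theorem}[Universality]\label{thm:universal}
There is a polynomial $p_\delta$ such that
\[
N^{\Delta,\delta}=p_\delta\bigl(L^2,\,LK,\,n,\,\Sigma,\,(n_w)_w\bigr)
\]
for every polygon whose edges have length at least $\delta$. Here $w$ runs over the finitely many nonempty words of length at most $\delta$ in the letters $2,\dots,\delta+2$. Moreover, $\log\N(\Delta)$ is congruent to a universal affine function of these variables.
\end{theorem}

In \cite{AB}, a singular vertex between directions $(c,1)$ and $(c',1)$ has the one-letter word $(|c-c'|)$. So Theorem \ref{thm:universal} contains both main theorems of that paper.

\subsection{The relationship with earlier work.}
The closest predecessor of this paper is the work of Liu and Osserman \cite{LO}. It builds on the linearity of $\log\N$ found by Block, Colley and Kennedy \cite{BCK} and by Liu \cite{Li}. Liu and Osserman treat $h$-transverse polygons whose edges all have length at least $\delta$. In the Gorenstein case they obtain a universal polynomial in finitely many variables, and they find the factors of the $A_n$ singularities. G\"ottsche and Kikwai \cite[Conjecture 34]{GK} conjectured that every toric singularity contributes a factor. Theorem \ref{thm:main} confirms this for unrefined counts, computes the factors, and shows what must be added when edges are short. The recent extension of \cite{AB} to Gromov--Witten invariants by Ding and Ni \cite{DN} keeps the original hypotheses. For one or two nodes and general polygons there are formulas of Matsui and Takeuchi \cite{MT} and of Esterov \cite{Es}.

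Besides \eqref{eq:GYZ}, we rely on Mikhalkin's lattice path formula and on the correspondence theorem \cite{Mi,Sh}. Our forests are modelled on the floor diagrams of \cite{BM}. The Lie algebra behind them is that of the tropical vertex \cite{GPS}, and similar sums over trees occur in wall-crossing \cite{Jo}. Computing a degree from a generic initial cycle follows Dickenstein, Feichtner and Sturmfels \cite{DFS}; for the tropical geometry of Severi varieties see Yang \cite{Ya}. Cluster expansions are a standard device of statistical mechanics \cite{KP}.

\subsection{Outline.}
Section \ref{sec:forests} introduces floor forests and evaluates $\N(\Delta)$ when all rows of $\Delta$ are long. Section \ref{sec:clusters} writes $\log\N(\Delta)$, for any polygon, as a sum of local terms. In Section \ref{sec:special} we define $F$ and $H$ and prove \eqref{eq:main} when $\Delta$ has a large Minkowski summand. Section \ref{sec:general} removes that assumption, and Section \ref{sec:poly} proves the polynomiality theorems. Sections \ref{sec:comp} and \ref{sec:open} contain examples and questions.

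\section{Counting curves with floor forests}\label{sec:forests}

\subsection{Floor forests.}
A vector $(a,k)$ with $k>0$ has \emph{height} $k$ and \emph{slope} $a/k$. A \emph{side} is a path $\lambda$ from the origin whose steps are primitive vectors of positive height and weakly increasing slope. Let $M$ be its total height, and $x_\lambda(j)$ its abscissa at height $j$. The left boundary of a polygon, without the horizontal edges, is a side. So is the mirror image of the right boundary.

\begin{definition}
A \emph{$\lambda$-forest} is a forest on $\{1,\dots,M\}$, with edges directed from smaller to larger vertices, together with:
\begin{itemize}
\item a label on each component, such that the labels form the multiset of steps of $\lambda$, and a component labelled $(a,k)$ has $k$ vertices;
\item positive rational edge weights $w(e)$, such that for each vertex $i$
\[
a_i:=\sigma_i+\operatorname{div}(i)\in\ZZ .
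\]
\end{itemize}
Here $\sigma_i$ is the slope of the label of the component of $i$, and $\operatorname{div}(i)$ is the outgoing weight minus the incoming weight. The \emph{multiplicity} $\mu$ of the forest is the product of the heights of all labels and the weights of all edges.
\end{definition}

The number $x_\lambda(j)$ is the sum of the $j$ smallest of the $\sigma_i$. Therefore
\begin{equation}\label{eq:flow}
a_1+\dots+a_j=\sigma_1+\dots+\sigma_j+\sum_{e\colon i\to i',\ i\le j<i'}w(e)\ \ge\ x_\lambda(j).
\end{equation}
Put $m_j=a_1+\dots+a_j-\lceil x_\lambda(j)\rceil\ge0$, and define
\[
Z_\lambda(z)=\sum_{\lambda\text{-forests}}\mu\,z_1^{m_1}\cdots z_{M-1}^{m_{M-1}},\qquad Z_\lambda(q)=Z_\lambda(q,\dots,q).
\]
Each coefficient is a finite sum, because divergences determine the weights on a forest.

Let $\mathfrak g$ be the Lie algebra with bracket $[X_u,X_{u'}]=\det(u,u')X_{u+u'}$ and basis $X_u$, where $u\in\ZZ^2$ has positive height or is $(w,0)$ with $w>0$. Give the horizontal vectors slope $+\infty$. The products of the $X_u$ in order of weakly increasing slope form a basis of the enveloping algebra, and ``coefficient'' refers to this basis. For a path $\gamma$, let $X_\gamma$ be the product of the $X_u$ over its steps.

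\begin{proposition}\label{prop:forest}
The total multiplicity of the $\lambda$-forests with given $a_1,\dots,a_M$ is the coefficient of $X_\lambda$ in $X_{(a_1,1)}\cdots X_{(a_M,1)}$.
\end{proposition}

\begin{proof}
First let $\lambda$ be a single step $v=(a,k)$. For vectors $u_i=(a_i,k_i)$ of positive height with sum $v$, put $d_i=a_i-k_ia/k$ and
\[
c(u_1,\dots,u_r)=k\sum_{T}\ \prod_ik_i^{\deg_T(i)-1}\prod_{e\in T}\max(\varphi_e,0).
\]
Here $T$ runs over the trees on $\{1,\dots,r\}$, directed upward, and $\varphi$ is the flow on $T$ with divergences $d_i$. We claim that
\begin{multline}\label{eq:comm}
c(\dots,u_i,u_{i+1},\dots)-c(\dots,u_{i+1},u_i,\dots)\\=\det(u_i,u_{i+1})\,c(\dots,u_i+u_{i+1},\dots).
\end{multline}
Trees without an edge between these two vectors cancel on the left. In the remaining trees, that edge contributes the signed flow from $u_i$ to $u_{i+1}$. Group these trees by the result of contracting the edge. Suppose that the merged vertex has $n$ neighbors, which send it signed flows $\psi_1,\dots,\psi_n$; their sum is $-d_i-d_{i+1}$. Summing over the set $J$ of neighbors attached to $u_i$ gives
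\[
\sum_Jk_i^{|J|}k_{i+1}^{n-|J|}\Bigl(d_i+\sum_{j\in J}\psi_j\Bigr)=(k_i+k_{i+1})^{n-1}(d_ik_{i+1}-d_{i+1}k_i).
\]
The last factor is $\det(u_i,u_{i+1})$, which proves \eqref{eq:comm}.

So $c$ defines a linear form on the degree $v$ part of the enveloping algebra of the subalgebra of positive heights. We have $c(v)=1$. If $r\ge2$ and the slopes increase weakly, then $d_1\le0$, while all edges at vertex $1$ point away from it; hence $c=0$. Thus $c$ is the coefficient of $X_v$.

For $\lambda=(v_1,\dots,v_r)$, apply the $r$-fold coproduct and take the coefficient of $X_{v_1}\otimes\dots\otimes X_{v_r}$. This linear form vanishes on every basis element other than $X_\lambda$, where its value is the number of permutations of equal steps. On $X_{(a_1,1)}\cdots X_{(a_M,1)}$ it distributes the factors among the $v_i$ in all possible ways. Dividing, we obtain the sum over forests.
\end{proof}

\subsection{Polygons with long rows.}
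Let $\Delta$ have left side $\lambda$ and mirrored right side $\rho$, and let it contain $\beta_j+1$ lattice points in row $j$, for $0\le j\le M$. Define
\[
f_j(z_0,\dots,z_M)=\sum_{0\le i\le j\le i'\le M}\ \sum_{w\ge1}w^2(z_iz_{i+1}\cdots z_{i'})^w,
\]
where only $w=1$ is allowed if $i=0$ or $i'=M$. Each $f_j/z_j$ is a power series with constant term $1$. Hence the equations $f_0=\dots=f_M=t$ have a unique solution $z=\zeta(t)$ without constant term. It depends only on $M$.

\begin{theorem}\label{thm:rows}
If $\beta_j\ge\delta$ for all $j$, then
\[
\N(\Delta)\equiv\frac{Z_\lambda(\zeta)\,Z_\rho(\zeta)}{\det(\partial f_i/\partial z_j)(\zeta)}\ \prod_{j=0}^M\Bigl(\frac t{\zeta_j}\Bigr)^{\beta_j+1}.
\]
\end{theorem}

\begin{proof}
Order $A$ by rows from the bottom, and within each row from the left. By \cite[Theorems 1 and 2]{Mi}, we have $N^{\Delta,k}=\sum\mu_+(\gamma)\mu_-(\gamma)$, summed over the increasing paths $\gamma$ from the first to the last point of $A$ which omit $k$ points. The number $\mu_+$ is $1$ for the clockwise boundary path with primitive steps. It is $0$ for the other paths with no left turn, and for paths leaving $\Delta$. If the first left turn of $\gamma$ is between the steps $u$ and $u'$, then
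\[
\mu_+(\gamma)=\det(u,u')\,\mu_+(\gamma')+\mu_+(\gamma''),
\]
where $\gamma'$ merges the two steps and $\gamma''$ exchanges them. The definition of $\mu_-$ is symmetric. This recursion is the commutation rule of $\mathfrak g$. Both moves push the path to its left, so a path that has left $\Delta$ never becomes the boundary path. Hence $\mu_+(\gamma)$ is the coefficient of $X_\lambda X_{(1,0)}^{\beta_M}$ in $X_\gamma$.

For $k\le\delta$ the path meets every row, so its steps have height $0$ or $1$. To find $\mu_+$, move the horizontal steps to the end, using
\[
X_{(w,0)}X_{(a,1)}=X_{(a,1)}X_{(w,0)}+wX_{(a+w,1)}.
\]
A step $(w,0)$ in row $j$ may be absorbed, with a factor $w$, by the step leaving some row $i'\ge j$. Otherwise it reaches the end; then $w$ must be $1$, and we set $i'=M$. Likewise, for $\mu_-$ it is absorbed with a factor $w$ by the step entering some row $i\le j$, or else $w=1$ and $i=0$.

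Two paths with steps of height one remain. In row $j$, say that the first lies $m_j$ units right of the first lattice point, and the second lies $m_j'$ units left of the last one. By Proposition \ref{prop:forest}, their weights are the coefficients of $z^m$ in $Z_\lambda$ and of $z^{m'}$ in $Z_\rho$. Their distance $\beta_j-m_j-m'_j$ is the total length of the horizontal steps whose interval $[i,i']$ contains $j$. Conversely, two such paths, together with a list of triples $(w,i,i')$ for each row satisfying these equations, determine $\gamma$. If $n_j$ denotes the number of horizontal steps in row $j$, we get
\[
N^{\Delta,k}=\sum_{n\ge0,\ |n|=|\beta|-k}[z^\beta]\ Z_\lambda Z_\rho\,f_0^{n_0}\cdots f_M^{n_M}.
\]
By the change of variables formula for residues (Lagrange--Good inversion \cite{Gd}), the summand is the coefficient of $f^{\beta-n}$ in
\[
Z_\lambda Z_\rho\,\det(\partial f_i/\partial z_j)^{-1}\prod_j(f_j/z_j)^{\beta_j+1},
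\]
viewed as a power series in $f_0,\dots,f_M$. Since $k\le\beta_j$ for all $j$, every monomial of degree $k$ occurs as some $f^{\beta-n}$. Now set all $f_j$ equal to $t$.
\end{proof}

Taking $\rho$ vertical and using $N^{\Delta,0}=1$, we see that $Z_\lambda$ has constant term $1$.

\subsection{Two estimates.}

\begin{lemma}\label{lem:zeta}
We have $\zeta_j=q+O(q^{d_j+1})$, where $d_j=\min(j,M-j)$.
\end{lemma}

\begin{proof}
For $n\le d_j$ there are $n$ intervals of $n$ rows containing row $j$, and they avoid rows $0$ and $M$. So $f_j(q,\dots,q)=t+O(q^{d_j+1})$. The indices occurring in a monomial of $f_j$ form an interval containing $j$. By iteration, the same holds for the inverse series $z_j(f)$. So a monomial of $z_j(f)$ involving $f_i$ has degree greater than $|i-j|$. Replacing each $f_i(q,\dots,q)$ by $t$ therefore changes $z_j$ in order at least $\min_i(d_i+1+|i-j|)=d_j+1$.
\end{proof}

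\begin{lemma}\label{lem:decay}
Let the concatenation $\lambda\kappa\lambda'$ be a side, where $\kappa$ has $r$ steps, and index all variables by the rows of this side. Then $Z_{\lambda\kappa\lambda'}Z_\kappa-Z_{\lambda\kappa}Z_{\kappa\lambda'}$ has no terms of degree at most $r$.
\end{lemma}

\begin{proof}
Suppose that a side has a lattice point at height $j$. By \eqref{eq:flow}, $m_j=0$ if and only if no edge passes over $j$ and the first $j$ vertices carry the $j$ smallest slopes. So setting $z_j=0$ turns $Z$ into the product of the series of the two parts. We may assume that $\lambda$ and $\lambda'$ are nonempty. Then our difference is divisible by each of the $r+1$ variables at the lattice points of $\kappa$.
\end{proof}

Apply this with $\kappa$ consisting of $\delta$ equal steps $v$. It shows that lengthening by one an edge of direction $v$ and length at least $\delta$ multiplies $Z_\lambda(q)$, modulo $q^{\delta+1}$, by a series depending only on $v$.

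\begin{example}\label{ex:P}
If all steps have height one, a forest is just a permutation of the steps, as in \cite{AB}. Suppose that the slopes are $a,a+1,\dots,a+\sigma$, each used at least $\delta$ times. For $\sigma=1$, the series $Z_\lambda(q)$ is a Gaussian binomial coefficient, congruent to $P$. By Lemma \ref{lem:decay}, $Z_\lambda(q)\equiv P^\sigma$ in general.
\end{example}

\section{Cluster decomposition of Severi degrees}\label{sec:clusters}

In this section $\Delta$ is arbitrary. A \emph{lifting} is a function $\nu\colon A\to\RR$ whose values are linearly independent over $\QQ$, such that every point $(p,\nu(p))$ is a vertex of the lower convex hull. It extends to a convex function on $\Delta$ and induces a unimodular triangulation $\T$. Any regular lattice subdivision is refined by such a $\T$: add a small generic strictly convex function to its defining function. A subset of $A$ is \emph{connected} if it is so in the graph of $\T$. Its \emph{star} is the collection of triangles meeting it, together with the values of $\nu$ on them.

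\subsection{Severi degrees in terms of a lifting.}
A convex piecewise linear function $\phi$ on $\Delta$ is \emph{nodal} if its domains of linearity are lattice triangles and parallelograms, and their vertex set $V$ contains $A\cap\partial\Delta$. Let $k(\phi)$ be $|A\setminus V|$ plus the number of parallelograms. Let $\mu(\phi)$ be the product of the doubled areas of the triangles.

Each parallelogram $Q$ imposes a relation with coefficients $1,-1,1,-1$ on the values of $\phi$. The matrix $R$ of these relations has a maximal minor $\pm1$ (compare \cite[\S2]{Sh}). Indeed, fix a vector $\tau$ of irrational slope, and let $r(Q)$ be the vertex of $Q$ from which $-\tau$ points into $Q$. If $r(Q')$ is a vertex of $Q\ne Q'$, then by convexity $\partial_\tau\phi$ is smaller on $Q'$ than on $Q$. So the columns $r(Q)$ form a triangular matrix. It follows that the quotient $\Lambda$ of $\ZZ^V$ by the rows of $R$ is free of rank $|A|-k(\phi)$.

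For a convex function $\phi\ge\nu$, put $S(\phi)=\{p\in A:\phi(p)>\nu(p)\}$. A face of $\T$ disjoint from $S(\phi)$ is also a face for $\phi$, since an affine function that supports $\nu$ exactly along it does the same for $\phi$. If $\phi$ is nodal, it defines a homomorphism $\Lambda\to\RR$ whose image contains the independent numbers $\nu(p)$ for $p\notin S(\phi)$. Hence
\begin{equation}\label{eq:rank}
k(\phi)\le|S(\phi)|.
\end{equation}
We call $\phi$ \emph{admissible} if equality holds. The homomorphism is then injective. The index in $\Lambda$ of the subgroup generated by $A\setminus S(\phi)$ is $\iota(\phi):=|\det R'|$, where the square matrix $R'$ consists of the columns of $R$ in $V\cap S(\phi)$.

\begin{proposition}\label{prop:count}
We have $\N(\Delta)=\sum_{\phi\ \mathrm{admissible}}\mu(\phi)\,\iota(\phi)\,t^{|S(\phi)|}$.
\end{proposition}

We work over the Hahn series field $\KK=\CC((\varepsilon^\RR))$. For $f=\sum a_px^p$ over $\KK$, let $\phi_f$ be the largest convex function with $\phi_f(p)\le\val a_p$. We use the correspondence theorem in the following form (\cite[Theorem 1]{Mi}, \cite[Theorem 3]{Sh}, and their proofs). Let $n=|A|-1-k$, and let $x_1,\dots,x_n\in(\KK^*)^2$ have valuations in general position; it suffices that their $2n$ coordinates be independent over $\QQ$. For each $k$-nodal curve $f$ with Newton polygon $\Delta$ through these points, $\phi_f$ is nodal and $k(\phi_f)=k$. Each such function $\phi$ whose tropical curve contains the points $\val x_i$ arises, up to a constant, from exactly $\mu(\phi)$ of these curves.

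\begin{proof}
\emph{Step 1. The initial cycle.} Let $Y\subset\CC^A$ be the cone over the Severi variety of $k$-nodal curves. It has pure codimension $k$ and degree $N^{\Delta,k}$. Its initial ideal with respect to $\nu$ is monomial. So its degree is the sum, over the sets $S$ of size $k$, of the multiplicities of this ideal along the subspaces $\{a_p=0:p\in S\}$. By conservation of number (compare \cite[\S2]{DFS}), the multiplicity for $S$ counts the points $f\in Y(\KK)$ with
\begin{equation}\label{eq:fiber}
a_p=\varepsilon^{\nu(p)}\quad(p\notin S),\qquad\val a_p>\nu(p)\quad(p\in S).
\end{equation}
These points are reduced and have Newton polygon $\Delta$, since the $\varepsilon^{\nu(p)}$ are algebraically independent over $\CC$. Given the equations in \eqref{eq:fiber}, the inequalities say that $\phi_f\ge\nu$ and $S(\phi_f)=S$.

Fix $\phi\ge\nu$ with $S(\phi)=S$, and let $N(\phi)$ be the number of solutions with $\phi_f=\phi$. Assume that $N(\phi)>0$ or that $\phi$ is admissible. We must show that $\phi$ is admissible and that $N(\phi)=\mu(\phi)\iota(\phi)$.

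\emph{Step 2. Choosing points.} Let $\Gamma\subset\RR$ be generated by the differences of the values of $\phi$ at its vertices, and $\Gamma_S\subset\Gamma$ by the differences at points outside $S$. Under either assumption both groups have rank $n$. Choose $n$ edges $E_i$ of the subdivision such that the increments $y_i$ of $\phi$ along them are independent, and put $\Gamma_E=\sum\ZZ y_i$. Write the vector of $E_i$ as $w_ie_i$ with $e_i$ primitive, and complete $e_i$ to a basis $e_i,u_i$ of $\ZZ^2$. Choose a generic point $\xi_i$ on the tropical edge dual to $E_i$. Then $\langle e_i,\xi_i\rangle=-y_i/w_i$, and the $2n$ coordinates of the $\xi_i$ are independent over $\QQ$.

\emph{Step 3. Counting twice.} The tuples $([f],x_1,\dots,x_n)$, where $f$ is $k$-nodal and $f(x_i)=0$, form a variety of pure dimension $2n$. Consider the real valuations on the function fields of its components, trivial on $\CC$, for which $\phi_f-\phi$ is constant and $x_i$ has value $\xi_i$. Suppose that $g_1,\dots,g_{2n}$ are rational functions with independent values under one of these valuations, and prescribe for them elements of $\KK$ having those values. Then the number of solutions inducing this valuation is its local degree over $\CC(g_1,\dots,g_{2n})$. As the residue field is $\CC$, this degree is the ramification index \cite[\S3.3]{EP}, that is, the index of $\sum\ZZ\val g_j$ in the value group.

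First take for the $g_j$ the coordinates of the $x_i$. By the correspondence theorem, the total count is $\mu(\phi)$ if $\phi$ is admissible, and $0$ otherwise. Next take the $x_i^{u_i}$ and the $n$ ratios $a_p/a_{p_0}$, where $p_0\notin S$ is fixed and $p\notin S$. The total count is now $N(\phi)\prod w_i$, since $f$ has $w_i$ zeros with valuation $\xi_i$ and prescribed $x^{u_i}$. Both counts are sums over the same valuations. So $\phi$ is admissible, and comparing the two indices gives
\[
N(\phi)=\mu(\phi)\,[\Gamma:\Gamma_S]\,/\,[\Gamma:\Gamma_E].
\]
In particular $[\Gamma:\Gamma_E]$ is the same for all choices of the $E_i$. By Cramer's rule, the increment along every edge then lies in $\Gamma_E$, so $\Gamma_E=\Gamma$. Finally, $[\Gamma:\Gamma_S]=\iota(\phi)$.
\end{proof}

\subsection{Clusters.}

\begin{proposition}\label{prop:cluster}
We have $\log\N(\Delta)\equiv\sum_W\omega(W)$, summed over the nonempty connected sets $W\subset A$ with $|W|\le\delta$, where the series $\omega(W)$ depends only on the star of $W$. If a point lies in $S(\phi)$ for no admissible $\phi$, then $\omega(W)=0$ for all $W$ containing it.
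\end{proposition}

\begin{proof}
Let $S$ have connected components $S_1,\dots,S_r$. Their stars have no triangle in common, and they are bounded inside $\Delta$ by edges disjoint from $S$. Given a nodal $\phi\ge\nu$ with $S(\phi)=S$, let $\phi_j$ equal $\phi$ on the star of $S_j$, and $\nu$ elsewhere. A function that is at least $\nu$, and equals $\nu$ on an edge of $\T$, is strictly convex across that edge. So each $\phi_j$ is nodal. For the same reason, any nodal functions $\phi_j\ge\nu$ with $S(\phi_j)=S_j$ glue to such a $\phi$.

We have $k(\phi)=\sum k(\phi_j)$. By \eqref{eq:rank}, $\phi$ is therefore admissible if and only if all the $\phi_j$ are. In that case $\mu$ is multiplicative, and so is $\iota$, because $R'$ is block diagonal.

Now replace $t^{|S|}$ by $\prod_{p\in S}t_p$ in Proposition \ref{prop:count}. Let $\omega(W)$ be the sum of the terms of the logarithm that involve exactly the variables $t_p$ with $p\in W$, evaluated at $t_p=t$. It is divisible by $t^{|W|}$. To compute it we may set the other variables to zero. The resulting polynomial depends only on the star of $W$, and it factors over the components of $W$. All the claims follow.
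\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\tau,\tau'$ be disjoint lattice paths with $\delta$ steps each. Suppose that the four closed paths $\tau\rho_i\tau'\kappa_j$, for $i,j\in\{1,2\}$, bound polygons $\Delta_{ij}$. Then
\[
\N(\Delta_{11})\,\N(\Delta_{22})\equiv\N(\Delta_{12})\,\N(\Delta_{21}).
\]
\end{lemma}

\begin{proof}
Join the lattice points of $\tau$ to those of $\tau'$ by nested chords $C_0,\dots,C_\delta$, so that $C_0$ joins the ends of $\rho_i$ and $C_\delta$ joins the ends of $\kappa_j$. If two chords meet, then one contains an endpoint of the other, and so lies in the boundary of all four polygons. This forces $\rho_1=\rho_2$ or $\kappa_1=\kappa_2$, and the claim is trivial.

So let the chords be disjoint. It suffices to treat the case $\rho_2=C_0$, $\kappa_2=C_\delta$, since four instances of it give the general case. Choose a lifting of $\Delta_{11}$ for which the chords are unions of edges, and restrict it to the other three polygons. A connected set $W$ with $|W|\le\delta$ misses some chord, and lies on one side of it. Its contribution to $\log\N(\Delta_{ij})$ is then independent of $i$ or independent of $j$, so it cancels.
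\end{proof}

The series $G$ satisfies the same identity, and hence so does $\R(\Delta):=\N(\Delta)/G(\Delta)$.

\section{The boundary formula: polygons with a large summand}\label{sec:special}

\subsection{The factor of a chain.}
A \emph{chain} is a convex lattice path that begins and ends with a ray and turns by less than $\pi$. Lines are allowed.

\begin{definition}\label{def:F}
Given a chain $\alpha$, choose lattice coordinates in which its steps have positive height and weakly increasing slope. Cut both rays at length at least $\delta$. Then add edges of length at least $\delta$ at both ends, with smooth corners, until the first and last steps have height one; successive Farey parents will do. We call the resulting side $\lambda$ a \emph{completion} of $\alpha$. Let it have $\ell$ steps, height $M$ and $s$ added corners, and let $\sigma$ be its last slope minus its first. We set
\begin{equation}\label{eq:F}
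F(\alpha)\equiv Z_\lambda(q)\,B_2^{\,\ell-M}\,B_1^{\,s}\,(B_1P)^{-\sigma}.
\end{equation}
\end{definition}

By the next proposition, letting $\delta$ grow defines a power series $F(\alpha)$.

\begin{proposition}\label{prop:F}
Modulo $q^{\delta+1}$, the right side of \eqref{eq:F} is independent of all choices. It is $1$ for a line and $B_1^{-1}$ for a smooth corner. If $\Delta$ and $\Theta$ are polygons and $N$ is large, then
\[
\R(\Delta+N\Theta)\equiv\prod_\alpha F(\alpha),
\]
where $\alpha$ runs over the chains into which the long edges, those coming from $N\Theta$, divide the boundary.
\end{proposition}

\begin{proof}
We will use the following remark twice. If primitive vectors $u_0,\dots,u_r$ subdivide a cone into unimodular cones, then every lattice vector deep enough in the cone equals $\sum d_iu_i$ with all the integers $d_i$ as large as we wish.

Denote the right side of \eqref{eq:F} by $F_\lambda$. Assume first that the lengths chosen in Definition \ref{def:F} are large, and that the two outermost edges are much longer still. Let $\Pi$ be the polygon with left side $\lambda$, horizontal top and bottom edges, and a distant vertical right edge. By the remark, there is a side $\lambda_0$ with the same endpoints as $\lambda$, which agrees with $\lambda$ for a long way at both ends and consists of long edges with $\sigma+1$ consecutive integer slopes. (If $\sigma=0$, take $\lambda_0=\lambda$.) The corresponding polygon $\Pi_0$ is smooth, so $\R(\Pi_0)\equiv B_1^{-4-\sigma}$ by \eqref{eq:GYZ}.

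Apply Theorem \ref{thm:rows} to $\Pi$ and $\Pi_0$. The determinants agree, and so do the rows near the top and bottom. By Lemma \ref{lem:decay}, the variables of those rows do not occur in $Z_\lambda$ or $Z_{\lambda_0}$ up to degree $\delta$. In the other rows $\zeta_j/q\equiv1$, by Lemma \ref{lem:zeta}. With Example \ref{ex:P} we obtain
\[
\N(\Pi)/\N(\Pi_0)\equiv(t/q)^{|\Pi\cap\ZZ^2|-|\Pi_0\cap\ZZ^2|}\,Z_\lambda(q)\,P^{-\sigma}.
\]
The perimeters differ by $\ell-M$, so $\R(\Pi)\equiv B_1^{-4-s}F_\lambda$.

By the remark again, there is a chain $\alpha'$ with smooth corners and long edges which agrees with $\alpha$ far out on both rays. Let it have $n'$ vertices. Let $\Omega$ be any polygon whose boundary follows $\alpha$ far enough in both directions, and let $\Omega'$ result from replacing $\alpha$ by $\alpha'$. The polygon $\Pi'$ obtained in this way from $\Pi$ is smooth with long edges. So Lemma \ref{lem:glue} and \eqref{eq:GYZ} give
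\begin{equation}\label{eq:replace}
\R(\Omega)/\R(\Omega')\equiv\R(\Pi)/\R(\Pi')\equiv F_\lambda\,B_1^{n'}.
\end{equation}
The left side involves none of our choices. This proves independence when the lengths are large. By the comment after Lemma \ref{lem:decay}, $\log F_\lambda$ is congruent to an affine function of the chosen lengths as soon as they are at least $\delta$. That function must then be constant.

For a line or a smooth corner, take $\alpha'=\alpha$ in \eqref{eq:replace}. For $\Delta+N\Theta$, the chains do not depend on $N$. Replace them one at a time using \eqref{eq:replace}, and apply \eqref{eq:GYZ} to the final polygon.
\end{proof}

\subsection{The factor of an arc.}
Let $\dots,p_0,p_1,\dots$ be the successive lattice points of a chain, or of the boundary of a polygon. Prolong the step before $p_i$ and the step after $p_j$ to rays. If the result is a chain, write $F[i,j]$ for its factor. In particular $F[i+1,i]=1$.

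\begin{definition}\label{def:H}
For $v=p_i$, put $F(v)=H[i,i]=F[i,i]$. For the arc $\gamma$ from $p_i$ to $p_j$, where $i<j$, put
\[
H(\gamma)=H[i,j]=\frac{F[i,j]\ F[i+1,j-1]}{F[i+1,j]\ F[i,j-1]}.
\]
\end{definition}

Note that $H[i,j]=1$ unless $p_i$ and $p_j$ are both vertices. So the right side of \eqref{eq:main} is $G(\Delta)$ times the product of the $H[i,j]$ over all runs of at most $\delta$ consecutive boundary points.

\begin{corollary}\label{cor:special}
For any polygons $\Delta$ and $\Theta$, formula \eqref{eq:main} holds for $\Delta+N\Theta$ when $N$ is large.
\end{corollary}

\begin{proof}
The four chains in Definition \ref{def:H} have completions $\lambda_a\gamma\lambda'_b$ with $a,b\in\{1,2\}$. The powers of $B_1$, $B_2$ and $P$ cancel in the quotient, so Lemma \ref{lem:decay} gives $H[i,j]=1+O(q^{j-i+1})$. By telescoping, $F[i,j]=\prod_{i\le i'\le j'\le j}H[i',j']$. Substitute this into Proposition \ref{prop:F}.
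\end{proof}

\section{The boundary formula: the general case}\label{sec:general}

When $b(\Delta)\ge\delta$, let $E(\Delta)$ be the logarithm of the left side of \eqref{eq:main} minus that of the right side. We want to show that $E(\Delta)\equiv0$. Each factor $H[i,j]$ involves at most $\delta+1$ consecutive steps. In the setting of Lemma \ref{lem:glue}, it therefore cannot involve steps of both $\rho_i$ and $\kappa_j$. So if all four polygons there have $b\ge\delta$, then
\begin{equation}\label{eq:glueE}
E(\Delta_{11})+E(\Delta_{22})\equiv E(\Delta_{12})+E(\Delta_{21}).
\end{equation}

\subsection{A criterion.}
For $U\subset A$, let $U^*$ be the set of nonzero linear forms that attain their maximum over $\Delta$ at a point of $U$. We call $U$ \emph{one-sided} if $U^*$ lies in an open half-plane.

\begin{proposition}\label{prop:criterion}
Suppose that $\Delta$ has a lifting $\nu$ for which every connected set of at most $\delta$ points is one-sided. Then $b(\Delta)\ge\delta$ and $E(\Delta)\equiv0$.
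\end{proposition}

\begin{proof}
The first claim follows by considering $\delta$ consecutive boundary points. For the second we use inclusion--exclusion over Minkowski summands.

\emph{Step 1. The summands.} For each nonempty one-sided set $U$, choose a lattice triangle $\Theta_U$ with a vertex at $0$, such that $U^*$ lies in the open cone $O_U$ of forms that are negative on $\Theta_U\setminus\{0\}$. For a family $I$ of such sets, put $\Delta_I=\Delta+\sum_{U\in I}\Theta_U$. After dilating the triangles, Corollary \ref{cor:special} gives $E(\Delta_I)\equiv0$ for all $I\ne\emptyset$. It remains to show that $\sum_I(-1)^{|I|}E(\Delta_I)\equiv0$.

By Pick's formula, $\log G(\Delta_I)$ is a polynomial of degree at most two in the indicator vector of $I$. There are at least three sets $U$, since single points are one-sided. Hence the terms $\log G$ cancel.

\emph{Step 2. The liftings.} For a convex piecewise linear function $\psi$ on a polygon, let $\psi^*(\xi)=\max(\xi-\psi)$ be its Legendre transform. Let $D_x(\psi)$ be the set of forms $\xi$ for which this maximum is attained at $x$; it is nonempty, closed and convex. For $p\in A$, the polyhedron $D_p(\nu)$ has recession cone $\{p\}^*\cup\{0\}$. So some translate $\Omega_U=\eta_U+O_U$ contains $D_p(\nu)$ for all $p\in U$. Define a convex function $\nu_I$ on $\Delta_I$ by
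\[
\nu_I^*(\xi)=\nu^*(\xi)+\sum_{U\in I}\max_{\Theta_U}\,(\xi-\eta_U).
\]
The summand for $U$ vanishes on $\Omega_U$. The domains of linearity of $\nu_I$ are lattice polygons. We obtain liftings of all the $\Delta_I$ by adding to the $\nu_I$ one and the same small, generic, strictly convex function on $\ZZ^2$.

For a lattice point $x\in\Delta_I$, the function $\nu_I^*$ is affine on $D_x(\nu_I)$, and hence so is its convex summand $\nu^*$. Thus $D_x(\nu_I)\subset D_p(\nu)$ for some $p\in A$. Let $\pi_I(x)$ be the first such $p$ in a fixed order. If $x$ and $x'$ are adjacent, then $D_x(\nu_I)$ meets $D_{x'}(\nu_I)$, so $\pi_I(x)$ and $\pi_I(x')$ are equal or adjacent.

\emph{Step 3. The cancellation.} Let $W$ be a connected set of at most $\delta$ lattice points of $\Delta_I$. Then $U=\pi_I(W)$ is connected, so it is one-sided. Let $I'$ be obtained from $I$ by adding or removing $U$. The functions $\nu_I^*$ and $\nu_{I'}^*$ agree on the open set $\Omega_U$, which contains $D_x(\nu_I)$ for all $x\in W$. So each such $x$ lies in $\Delta_{I'}$, and
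\[
D_x(\nu_{I'})\cap\Omega_U=D_x(\nu_I).
\]
This set is open and closed in $D_x(\nu_{I'})$, whence $D_x(\nu_{I'})=D_x(\nu_I)$. It follows that $\pi_{I'}(W)=U$, and that $W$ has the same star in $\Delta_I$ and in $\Delta_{I'}$.

Thus $(I,W)\mapsto(I',W)$ is a sign-reversing involution which preserves stars. The star determines $\omega(W)$. It also determines whether $W$ is a run of boundary points and, if so, its factor $H$. By Proposition \ref{prop:cluster}, all remaining terms cancel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
In any coordinates, the left and right sides of $\Delta$ each have at least $b(\Delta)$ steps, because a side together with its two adjacent steps turns by at least $\pi$.

\begin{proof}[Proof in case \textup{(b)}]
First consider a polygon with horizontal top and bottom edges, a left side of at least $\delta$ steps, and a distant vertical right edge. Call such a polygon \emph{half-square}. Subdivide it by the horizontal lines through the lattice points of its left side, and by the $\delta+1$ vertical lattice lines closest to its right edge. Choose a lifting that refines this subdivision. A connected set of at most $\delta$ points cannot meet both the top and the bottom edge, nor both the left side and the right edge. So it is one-sided, and $E\equiv0$ by Proposition \ref{prop:criterion}.

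In general, make the two given edges horizontal, and choose $\tau$ and $\tau'$ inside them. Replacing the left side, the right side, or both by a distant vertical edge gives three polygons which are half-square up to reflection. Now apply \eqref{eq:glueE}.
\end{proof}

\begin{proof}[Proof in case \textup{(a)}]
We reduce to case (b) by cutting off two caps. Choose coordinates that minimize the height $M$ of $\Delta$, and let $\beta(y)$ be the real length of the horizontal chord at height $y\in[0,M]$. The function $\beta$ is concave, and it attains its maximum $\beta_{\max}$ at an integer. The polygon lies in a strip of horizontal width $\beta_{\max}$. After an integral shear, the slope of this strip is at most $1/2$ in absolute value. The horizontal extent of $\Delta$ is then at most $\beta_{\max}+M/2$. By minimality of $M$,
\[
\beta_{\max}\ge M/2\ge5\delta/2\ge\delta+1 .
\]

Let $k$ be the lowest row with more than $\delta$ lattice points, and suppose that $k>0$. Let $y<k$ be the highest row below it that contains a boundary lattice point. Then $\beta(y)<\delta$, and $\beta$ increases strictly on $[0,y]$. Concavity gives $\beta(y)\ge y\beta_{\max}/M\ge y/2$, so $y\le2\delta-1$. Row $0$ has $\beta(0)+1$ boundary lattice points. Each of the rows $1,\dots,y$ has at most one, unless its length is an integer, when it may have two. This happens at most $\delta-1-\beta(0)$ times. So at most $\delta+y\le3\delta-1$ boundary lattice points lie below row $k$.

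Let $\rho_1$ be the path formed by the steps meeting these points. It has at most $3\delta$ steps, of which at most $2\delta$ lie on each side of $\Delta$. Let $\Delta'$ be the convex hull of the points of $A$ of height at least $k$. Its boundary is obtained by replacing $\rho_1$ with another path $\rho_2$, and its bottom edge has length at least $\delta$.

Let $\tau$ and $\tau'$ consist of the $\delta$ steps before and after $\rho_1$. Since $b(\Delta)\ge5\delta$, the path $\tau\rho_1\tau'$ turns by less than $\pi$, and hence so does $\tau\rho_2\tau'$. In particular $b(\Delta')\ge\delta$. In suitable coordinates, these two paths are the left sides of two half-square polygons which agree elsewhere. So \eqref{eq:glueE} gives $E(\Delta)\equiv E(\Delta')$.

The analogous path $\tau\rho_1\tau'$ at the top of $\Delta$ has at most $3\delta$ steps on each side. Each side has at least $5\delta$ steps, so this path is still part of $\partial\Delta'$. We can therefore repeat the operation at the top. The result satisfies (b).
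\end{proof}

\begin{proof}[Proof in case \textup{(c)}]
By hypothesis, the symmetric convex body $\Xi=\frac1\delta(\Delta-\Delta)$ contains the vector of every step. Parallelograms are covered by (b), so we may assume that $\Xi$ contains at least six primitive vectors. In cyclic order, consecutive ones are bases of $\ZZ^2$. A longest one is therefore the sum of its two neighbors. So we can choose a Euclidean metric in which $\ZZ^2$ is the hexagonal lattice and its six unit vectors lie in $\Xi$. Let $\nu$ be a small generic perturbation of $|p|^2$. Then $\T$ is a Delaunay triangulation: the two angles opposite an interior edge sum to at most $\pi$.

We claim that all edge vectors of $\T$ lie in $\Xi$. Let $u$ be a longest side of a unimodular triangle, with $|u|>1$. Write $u=(a,b)$ with $a,b\ge1$, in a basis $e_1,e_2$ of adjacent unit vectors. Let $u=u'+u''$ be its Farey decomposition, where $u'=(a',b')$ and $u''=(a'',b'')$ are nonnegative and $a'b''-b'a''=1$. On each side of $u$, at most one lattice point at lattice distance one projects orthogonally to the interior of $u$. So the other sides of the triangle are $u'$ and $u''$, and the angle opposite $u$ is at least $2\pi/3$. Moreover,
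\[
u'=\frac{b'u+e_1}b,\qquad u''=\frac{a''u+e_2}a,\qquad b'<b,\quad a''<a,
\]
so $u\in\Xi$ implies $u',u''\in\Xi$. Now suppose that some edges of $\T$ are not in $\Xi$, and take a longest one. It is an interior edge, and by the above it is a longest side of both of its triangles. Its opposite angles then sum to at least $4\pi/3$. This contradiction proves the claim.

Let $W$ be connected and not one-sided. Then there are $\xi_1,\dots,\xi_r\in W^*$ with sum zero. The function $\Phi(X)=\sum_i\max_X\xi_i$ is monotone, translation invariant and Minkowski additive, and $\Phi(W)=\Phi(\Delta)>0$. By the claim, $\Phi(e)\le\Phi(\Delta)/\delta$ for each edge $e$ of $\T$. But $W$ lies in a translate of the Minkowski sum of the $|W|-1$ edges of a spanning tree. Hence $|W|>\delta$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Polynomiality of Severi degrees}\label{sec:poly}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
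Take $C\ge5\delta$ and fix the numbers $\min(d_e,C)$. Call an edge \emph{long} if $d_e\ge5\delta$, and let $v_e$ be the counterclockwise step along $e$.

Suppose that the directions of the long edges lie in no closed half-plane. Any run of steps that turns by at least $\pi$ then contains a long edge in its interior, so $b(\Delta)\ge5\delta$. In \eqref{eq:main} the factors $F$ and $H$ are fixed, while $\log G$ is a quadratic polynomial in the $d_e$. This gives polynomiality. Using (c), the same argument proves the last assertion of the theorem.

Otherwise there is a primitive form $h$, from a finite list depending on the fan, with $h(v_e)\ge0$ for all long edges. Since $\sum d_eh(v_e)=0$, all lengths $d_e$ with $h(v_e)\ne0$ are bounded in terms of the fan and $\delta$. Take $h$ as the height and choose $C$ large. If all $d_e<C$, there is only one polygon to consider. If not, all rows have more than $\delta$ lattice points, the two sides are fixed, and only their distance varies. Then Theorem \ref{thm:rows} gives polynomiality.
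\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
A corner is determined by its word, so we may write $F(v)=F(a_1,\dots,a_m)$.

\emph{Step 1. Large letters.} We show that if $a_i\ge\delta+2$, then increasing $a_i$ by one multiplies $F$ by $(B_1P)^{-1}$ modulo $q^{\delta+1}$. Choose coordinates with $h_i=(1,0)$, $h_{i+1}=(x,1)$ and $h_{i-1}=(x',-1)$, so that $x+x'=a_i$. The vectors $h_{i\pm1}-h_i$ lie outside the cone. Hence the slopes of the lower and upper rays satisfy
\[
\sigma_+-\sigma_->(x-1)+(x'-1)\ge\delta.
\]
Take a completion, with the corner in row $j$. If some vertex among $1,\dots,j$ carries a label from above the corner, then \eqref{eq:flow} gives $m_j\ge\sigma_+-\sigma_->\delta$. So $Z_\lambda(q)$ is congruent to the product of the series of the lower and upper parts. Increasing $a_i$ shears the upper part. This does not change its series, and it increases $\sigma$ by one in \eqref{eq:F}.

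\emph{Step 2. Long words.} We show that for $m>\delta$,
\begin{equation}\label{eq:words}
F(a_1,\dots,a_m)\,F(a_2,\dots,a_{m-1})\equiv F(a_1,\dots,a_{m-1})\,F(a_2,\dots,a_m).
\end{equation}
Cut the cone by a distant line that meets every ray $\RR_{\ge0}h_i$ in a lattice point. Consider the four triangles with apex $0$ spanned by $h_0$ or $h_1$, and by $h_m$ or $h_{m+1}$. By Theorem \ref{thm:main}(c), \eqref{eq:words} is equivalent to the same congruence for their series $\N$, because $G$ and the factors of the distant corners cancel.

Choose a lifting of the largest triangle for which all the rays are unions of edges, and then make $\nu(0)$ very large. The edges not containing $0$ survive, and $0$ is now joined exactly to $h_0,\dots,h_{m+1}$. So the rays are still unions of edges, and the lifting restricts to all four triangles. The values of an admissible $\phi$ at its vertices are linear combinations of the $\nu(p)$ with $p\notin S(\phi)$, with coefficients from a finite set. Hence $\phi(0)>\nu(0)$ is impossible once $\nu(0)$ is large. By Proposition \ref{prop:cluster}, only the sets $W$ that avoid $0$ contribute. Such a set misses one of the $m$ inner rays and lies on one side of it. It therefore cancels, as in Lemma \ref{lem:glue}.

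\emph{Step 3. Conclusion.} For a word $a$, put
\[
g(a)=\log F(a)+\log B_1+\Bigl(\sum a_i\Bigr)\log(B_1P),
\]
so that $g(\emptyset)=0$. Let $\eta(a)=g(a)$ for words of one letter. For $m\ge2$, let
\begin{multline*}
\eta(a_1,\dots,a_m)=g(a_1,\dots,a_m)-g(a_2,\dots,a_m)\\-g(a_1,\dots,a_{m-1})+g(a_2,\dots,a_{m-1}).
\end{multline*}
Then $g(a)$ is the sum of $\eta$ over all blocks of $a$. Modulo $q^{\delta+1}$, Step 1 lets us truncate the letters at $\delta+2$, and Step 2 lets us discard the blocks longer than $\delta$. So Theorem \ref{thm:main}(c) gives
\[
\log\N(\Delta)\equiv\log G(\Delta)-n\log B_1-\Sigma\log(B_1P)+\sum_wn_w\,\eta(w).
\]
Since $|A|=1+\frac12(L^2-LK)$, this is an affine function of the stated variables.
\end{proof}

\section{Explicit computations}\label{sec:comp}

\subsection{Singular corners.}
Exponents on vectors denote repeated steps. The word $(a)$ has the completion $(0,1)^\delta(a,1)^\delta$. This gives
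\[
F(a)=P(q^a)\,(B_1P)^{-a},
\]
in agreement with the factor of an $A_{a-1}$ singularity found in \cite{LO}.

The word $(a,b)$ has the completion $(0,1)^2(ab-1,b)^2(a,1)^2$ for $\delta=2$. Take $a=b=2$, which is the singularity $\frac13(1,1)$. A component labelled $(3,2)$ is an edge $i\to j$ with $a_i+a_j=3$, and it has multiplicity $a_i-a_j>0$. Up to degree two,
\begin{multline*}
Z_\lambda=1+3z_3+2z_4+3z_5+2z_6+z_2^2+5z_3^2+3z_4^2+5z_5^2+3z_6^2\\+9z_3z_5+6z_3z_6+4z_4z_6+3z_6z_7+\cdots.
\end{multline*}
Therefore
\[
F(2,2)=(1+10q+39q^2+\cdots)\,B_2^{-2}B_1(B_1P)^{-2}=1-q+13q^2+O(q^3).
\]

For general $(a,b)$ the slope jumps by $a-1/b$ at the corner. As in Step 1 above, $Z_\lambda(q)$ modulo $q^3$ is then independent of $a\ge3$. For $a=2$ it gains a single term $q^2$, from exchanging the entries $0$ and $2$ on either side of the corner. So $F(a,b)/F(a)$ is independent of $a$ modulo $q^3$. By symmetry and the value of $F(2,2)$, we get $F(a,b)=B_1F(a)F(b)+O(q^3)$.

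With \eqref{eq:words}, this determines the first two universal polynomials. Let $e$ be the number of vertices minus the total number of letters in their words. Then
\begin{align*}
p_1&=3L^2+2LK+e,\\
p_2&=\tfrac12\bigl(p_1^2-42L^2-39LK-72-e+8\Sigma+2n_{(2)}\bigr).
\end{align*}
The first is the formula of \cite{MT}. For the triangle with vertices $(0,0)$, $(6,0)$ and $(0,2)$, the second gives $69$, as found by Caporaso and Harris \cite{CH}.

\subsection{A short edge.}
Let $\gamma$ be the edge of length one obtained by cutting off a smooth corner. Its chain has the completion $(0,1)^2(1,2)(1,1)^2$, for which $Z_\lambda(q)=1+7q+20q^2+\cdots$. Hence
\[
H(\gamma)=(1+7q+20q^2+\cdots)\,B_2^{-1}(B_1P)^{-1}B_1^2=1-q^2+O(q^3).
\]
The hexagon of the sextic del Pezzo surface has six such edges, and it satisfies (c) for $\delta=2$. Formula \eqref{eq:GYZ} alone would predict $24$ binodal curves, while \eqref{eq:main} gives $24-6=18$. Indeed, there are $21$ unions of a line and a conic through the three coordinate points and four general points of the plane, and exactly $3$ of them contain a coordinate line.

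\section{Further directions and open problems}\label{sec:open}

\begin{itemize}
\item We conjecture that \eqref{eq:main} holds whenever $b(\Delta)\ge\delta$. Outside cases (b) and (c), we have not proved it in the range $\delta\le b(\Delta)<5\delta$.
\item A polygon can have large lattice width and small boundary width; triangles with primitive edges give examples. To treat these uniformly one would have to define $F$ for paths that turn by $\pi$ or more.
\item Formula \eqref{eq:F} simplifies to an infinite product, up to a power of $B_1$, for $A_n$ singularities. For which other corners and arcs does it have a modular expression?
\item Is there a version of Theorem \ref{thm:main} for the refined Severi degrees considered in \cite{GK}? Our proof of Proposition \ref{prop:count} uses the Severi variety itself, and it would need a combinatorial replacement.
\end{itemize}

\end{document}
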